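\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}

\def\defn#1{{\bfseries\itshape #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\const}{\mathrm{const}}

\title{The least number of relative equilibria\\ of two gravitating rigid bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
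\maketitle

\begin{abstract}
Two rigid bodies attracting each other are in relative equilibrium when they revolve uniformly, as a single rigid system. We ask how few such motions a given pair of bodies can have when the angular momentum is large. If neither inertia tensor is scalar and the relative equilibria are non-degenerate, we prove that the least possible number is exactly $160$. Without the non-degeneracy assumption there are at least $120$. For arbitrary bodies we obtain the lower bounds $64$ and $48$ respectively, in place of the known bounds $32$ and $12$.
\vspace{6pt}

\noindent\textit{Keywords:} Full two-body problem, relative equilibria, symmetry breaking
\end{abstract}

\section{Introduction}
The \defn{full two-body problem} describes two rigid bodies of arbitrary shape moving under their mutual Newtonian attraction. It is the basic model of a binary asteroid. Its simplest solutions are the \defn{relative equilibria}, in which the whole system turns about a fixed axis at constant speed. Two homogeneous balls on a circular orbit are in relative equilibrium whatever their orientations, so these solutions form a copy of $SO(3)\times SO(3)$. For other shapes most of this family disappears, and the counting problem is to find how much of it must remain.

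The case where one body is a ball was studied in \cite{WKM}, and the case of two arbitrary bodies in \cite{Maciejewski}. The closest work to ours is that of Moeckel \cite{Moeckel}. Using Lyusternik-Schnirelmann category and Morse theory, he showed that for large angular momentum there are at least $12$ relative equilibria, and at least $32$ if they are non-degenerate. He also found the exact number, $576$, when each body has three distinct moments of inertia. This leaves the pairs in which some moments of inertia coincide, as happens for every body with a rotational symmetry of order three or more. For such pairs the count depends on multipoles of arbitrarily high degree. We determine the optimal bound in the non-degenerate case whenever neither inertia tensor is scalar, and we improve both of Moeckel's bounds for all pairs.

Let us fix the setting. For $i=1,2$ the body $\mathcal B_i$ is a mass distribution $m_i\nu_i$, where $\nu_i$ is a compactly supported probability measure on $\R^3$, with barycentre at the origin and not supported on a line. Its inertia tensor is
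$$J_i=m_i\int\left(|x|^2\,\mathrm{Id}-xx^T\right)\dd\nu_i(x).$$
We call the body \defn{triaxial}, \defn{uniaxial} or \defn{isotropic} according as $J_i$ has three, two or one distinct eigenvalues. These words refer only to $J_i$, and $\nu_i$ need have no symmetry. We choose units in which the reduced mass $m_1m_2/(m_1+m_2)$ is $1$ and the gravitational constant is $1/(m_1m_2)$.

Let $\rho$ be the sum of the radii of two balls centred at the origin and containing the respective supports. A configuration consists of the vector $q$ joining the centres of mass and of the orientations $R_1,R_2\in SO(3)$. We consider only configurations with $|q|>2\rho$, so that the bodies do not touch. The potential energy is $-U$, where
\begin{equation}\label{eq:U}
U(q,R_1,R_2)=\iint\frac{\dd\nu_1(x)\,\dd\nu_2(y)}{|q+R_2y-R_1x|}.
\end{equation}
Fix the angular momentum $\lambda e$, where $|e|=1$ and $\lambda>0$. The moment of inertia of the system about $e$ is
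$$I=|q|^2-(q\cdot e)^2+\sum_{i=1}^2e\cdot R_iJ_iR_i^Te.$$
A relative equilibrium with this momentum has angular velocity $\omega e$ with $\omega=\lambda/I$. A uniform rotation with angular velocity $\omega e$ solves the equations of motion exactly when the configuration is a critical point of $U+\frac12\omega^2I$, and its momentum is then $\omega Ie$ (see \cite{Marsden}). Consequently the relative equilibria are the critical points of
\begin{equation}\label{eq:W}
W_\lambda=\frac{\lambda^2}{2I}-U,
\end{equation}
which is the function used in \cite{Scheeres,Moeckel}. It is invariant under the free action of the group $SO(2)$ of rotations about $e$.

\begin{definition}
We denote by $N(\lambda)$ the number, possibly infinite, of $SO(2)$-orbits of critical points of $W_\lambda$ in the region $|q|>2\rho$. A relative equilibrium is \defn{non-degenerate} if the Hessian of $W_\lambda$ is non-singular in the directions normal to its orbit.
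\end{definition}

Throughout the paper the bodies are fixed first, and ``for large $\lambda$'' means for all $\lambda$ above a threshold depending on them.

Section \ref{s:prelim} recalls how a manifold of critical points behaves under perturbation. In Section \ref{s:reduction} we use this to replace $W_\lambda$ by a function of the two orientations. The lower bounds are obtained in Section \ref{s:lower} (Theorems \ref{thm:lower} and \ref{thm:isotropic}). For large $\lambda$ they read as follows, the first line being the known case.
\begin{center}
\begin{tabular}{lcc}
\hline
bodies & in general & if all are non-degenerate\\
\hline
both triaxial & $576$ & $576$\\
one triaxial, one uniaxial & $288$ & $288$\\
both uniaxial & $120$ & $160$\\
at least one isotropic & $48$ & $64$\\
\hline
\end{tabular}
\end{center}
For two uniaxial bodies the limiting problem has $36$ critical tori, which suggests the Morse bound $144$. However, four of these tori are preserved by the symmetry that reverses the sense of rotation, and their contribution is doubled.

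Section \ref{s:sharp} shows that $288$ and $160$ are attained (Theorem \ref{thm:sharp} and Corollary \ref{cor:least}). The examples are obtained by breaking the axial symmetry of the two bodies one after the other, using multipoles of widely separated degrees. A lemma needed there is proved in Section \ref{s:lemma}. We do not determine whether $120$, or the numbers in the last line, are optimal.

\section{Preliminaries on critical manifolds}\label{s:prelim}
All families of functions or maps indexed by $\eps$ are assumed to be jointly real-analytic, with $\eps$ in a neighbourhood of $0$. The symbol $O(\eps^m)$ stands for $\eps^m$ times such a family, so these estimates may be differentiated. A term written $\const$ may depend on $\eps$.

\begin{definition}
Let $h_0$ be a function on an analytic Riemannian manifold $X$. A compact connected analytic submanifold $C\subset X$ without boundary is a \defn{non-degenerate critical manifold} if $\dd h_0$ vanishes on $C$ and the restriction $H$ of the Hessian of $h_0$ to each normal space of $C$ is non-singular.
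\end{definition}

The next reduction is classical \cite{Weinstein,ACE}; see \cite{FM} for its equivariant form along a group orbit. We include the proof because we need the expansion in (iii).

\begin{proposition}\label{prop:reduction}
Let $h_\eps$ be a family of functions on $X$ and let $C$ be a non-degenerate critical manifold of $h_0$. There are a neighbourhood $V$ of $C$ and a family of embeddings $\iota_\eps:C\to V$, with $\iota_0$ the inclusion, such that for small $\eps$ the \defn{reduced function} $g_\eps=h_\eps\circ\iota_\eps$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item The map $\iota_\eps$ is a bijection from the critical points of $g_\eps$ to those of $h_\eps$ in $V$, and non-degenerate critical points correspond to each other.
\item The map $\iota_\eps$ commutes with every isometry preserving $C$ and the family $h_\eps$.
\item If $k\geq1$, the reduced function of a second family $h_\eps+\eps^kp_\eps$ is
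\begin{equation}\label{eq:second order}
g_\eps+\eps^k\,p_\eps\circ\iota_\eps-\tfrac12\eps^{2k}\langle \partial p_0,H^{-1}\partial p_0\rangle+O(\eps^{2k+1}),
\end{equation}
where $\partial$ is the differential in the directions normal to $C$.
\end{enumerate}
\end{proposition}

\begin{proof}
The normal exponential map gives coordinates $(c,v)$ on a tubular neighbourhood $V$, with $c\in C$ and $v$ normal to $C$ at $c$. By the implicit function theorem and the compactness of $C$, after shrinking $V$ the equation
$$\partial_v(h_\eps+\tau p_\eps)(c,v)=0$$
has a unique solution $v(\eps,\tau,c)$ for small $\eps$ and $\tau$, and this solution is analytic. Set $\iota_\eps(c)=(c,v(\eps,0,c))$.

Every critical point of $h_\eps$ in $V$ lies on $\iota_\eps(C)$. A point of $\iota_\eps(C)$ is critical exactly when it is critical for the restriction of $h_\eps$ to $\iota_\eps(C)$. At such a point the tangent spaces to $\iota_\eps(C)$ and to the fibre are orthogonal for the Hessian, which is non-singular on the fibre. This proves (i), and (ii) follows from uniqueness.

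Let $G(\eps,\tau,c)$ be the value of $h_\eps+\tau p_\eps$ at $(c,v(\eps,\tau,c))$. Then $\partial_\tau G$ is the value of $p_\eps$ at the same point. At $\eps=\tau=0$ we have $\partial_\tau v=-H^{-1}\partial p_0$, and hence $\partial_\tau^2G=-\langle\partial p_0,H^{-1}\partial p_0\rangle$. Taylor's formula in $\tau$, evaluated at $\tau=\eps^k$, gives (iii).
\end{proof}

Critical points will be counted with the following lemma, in which $b(\Sigma)$ is the sum of the Betti numbers of $\Sigma$.

\begin{lemma}\label{lem:count}
Let $\Sigma$ be a point or a compact connected surface with boundary, and let $T$ be a flat torus of dimension $d$. Let $g$ be a smooth function on the Riemannian product $\Sigma\times T$, whose gradient points strictly outwards along the boundary. Then $g$ has at least $d+1$ critical points, and at least $2^db(\Sigma)$ if they are all non-degenerate. If $g$ is invariant under a translation of $T$ of order two, both numbers are doubled.
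\end{lemma}

\begin{proof}
The negative gradient flow maps $\Sigma\times T$ into itself, so the Lyusternik-Schnirelmann theorem \cite{CLOT} and the Morse inequalities \cite{Milnor} apply. There is a non-zero product of $d$ cohomology classes of degree one, so the category is at least $d+1$. The sum of the Betti numbers is $2^db(\Sigma)$. For the last statement, apply these bounds on the quotient by the translation. This quotient is again the product of $\Sigma$ and a torus, and it is doubly covered by $\Sigma\times T$.
\end{proof}

\section{Reduction for large angular momentum}\label{s:reduction}
The purpose of this section is to eliminate $q$, and to describe the critical set of the function of $(R_1,R_2)$ obtained in the limit $\lambda\to\infty$.

\subsection{Elimination of the relative position}

\begin{lemma}\label{lem:local}
The critical points of $W_\lambda$ with $|q|>2\rho$ satisfy $|q\cdot e|\leq\rho$. Moreover $|q|/\lambda^2\to1$ uniformly over these points as $\lambda\to\infty$.
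\end{lemma}

\begin{proof}
Write $q_\perp=q-(q\cdot e)e$ and $z=R_2y-R_1x$, so that $|z|\leq\rho$ on the supports. The equation $\partial_qW_\lambda=0$ is
$$\frac{\lambda^2}{I^2}\,q_\perp=F,\qquad F=\iint\frac{q+z}{|q+z|^3}\,\dd\nu_1\,\dd\nu_2.$$
Thus $F\cdot e=0$, which is impossible if $|q\cdot e|>\rho$. It follows that $|q_\perp|\geq\sqrt3\rho$ and $\lambda^2=I^2|F|/|q_\perp|$. The right-hand side is bounded when $|q|$ is bounded, and it equals $|q|(1+o(1))$ as $|q|\to\infty$ with $|q\cdot e|\leq\rho$.
\end{proof}

Let $u_1,u_2,u_3$ be the standard basis of $\R^3$. The expression \eqref{eq:W} is unchanged when $e,q,R_1,R_2$ are rotated simultaneously. If $q$ is not parallel to $e$, exactly one rotation brings them to the position
$$q=\frac{s}{\eps}\,u_1,\qquad e=e_\delta:=\sin\delta\,u_1+\cos\delta\,u_3,\qquad\text{where }\eps=\lambda^{-2},\ s>0,\ |\delta|<\frac\pi2 .$$
Hence $(s,\delta,R_1,R_2)$ are coordinates on this part of the quotient by $SO(2)$. In these coordinates $W_\lambda=\eps w_\eps$, with
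\begin{equation}\label{eq:w}
w_\eps=\frac{1}{2(s^2\cos^2\delta+\eps^2j)}-\iint\frac{\dd\nu_1(x)\,\dd\nu_2(y)}{|su_1+\eps(R_2y-R_1x)|},
\qquad j=\sum_{i=1}^2e_\delta\cdot R_iJ_iR_i^Te_\delta .
\end{equation}
This is analytic near $\eps=0$, $s=1$, $\delta=0$. We use the Euclidean metric in $(s,\delta)$ and a bi-invariant metric on each copy of $SO(3)$.

Let $\sigma=\diag(1,-1,-1)$. Since $\sigma u_1=u_1$ and $\sigma e_{-\delta}=-e_\delta$, the function $w_\eps$ is invariant under the isometric involution
\begin{equation}\label{eq:sigma}
(s,\delta,R_1,R_2)\longmapsto(s,-\delta,\sigma R_1,\sigma R_2),
\end{equation}
also denoted by $\sigma$. It corresponds to letting the same rigid configuration turn in the opposite sense.

\begin{proposition}\label{prop:h}
There is a family $h_\eps$ of $\sigma$-invariant functions on $SO(3)\times SO(3)$ whose critical points, for large $\lambda$ and $\eps=\lambda^{-2}$, are in bijection with the orbits counted by $N(\lambda)$. Non-degenerate critical points correspond to non-degenerate relative equilibria. Moreover
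\begin{equation}\label{eq:h0}
h_0=\const+\phi_1(R_1)+\phi_2(R_2),\qquad \phi_i(R)=\tr\left(D_iRJ_iR^T\right),
\end{equation}
where $D_i=\diag\left(\frac{3}{2m_i},0,-\frac12\right)$.
\end{proposition}

\begin{proof}
The function $w_0=(2s^2\cos^2\delta)^{-1}-s^{-1}$ has the non-degenerate critical manifold $\{s=1,\ \delta=0\}$. By Lemma \ref{lem:local}, any given neighbourhood of it contains all the orbits in question once $\lambda$ is large. Let $f_\eps$ be the reduced function of $w_\eps$ along this manifold.

The term of order $\eps$ in \eqref{eq:w} vanishes because the barycentres are at the origin. Thus $w_\eps=w_0+\eps^2p_\eps$, and \eqref{eq:second order} gives $f_\eps=-\frac12+\eps^2h_\eps$, where $h_0$ is the restriction of $p_0$ to $s=1$, $\delta=0$. Expanding \eqref{eq:w}, and writing $a_i=R_i^Tu_1$, we get
$$h_0=-\frac12\sum_i u_3\cdot R_iJ_iR_i^Tu_3-\frac12\sum_i\int\left(3(a_i\cdot x)^2-|x|^2\right)\dd\nu_i(x).$$
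Since $\int(a_i\cdot x)^2\dd\nu_i=\int|x|^2\dd\nu_i-m_i^{-1}a_i\cdot J_ia_i$, this is \eqref{eq:h0}. The other claims follow from Proposition \ref{prop:reduction}.
\end{proof}

\subsection{The limiting critical manifolds}\label{ss:limit}
Functions of the form $\phi(R)=\tr(DRJR^T)$ are well understood \cite{Brockett}. Here $D=\diag(d_1,d_2,d_3)$ has distinct entries. Put $S=RJR^T$ and let $\xi$ be skew-symmetric. The derivative of $\phi(\exp(t\xi)R)$ at $t=0$ is $\tr(\xi[S,D])$, so $R$ is critical exactly when $S$ is diagonal. In that case the second derivative is
\begin{equation}\label{eq:hessian}
-2\sum_{a<b}(d_a-d_b)(S_{aa}-S_{bb})\,\xi_{ab}^2 .
\end{equation}
Therefore:
\begin{enumerate}[label=(\roman*)]
\item For a triaxial body, $\phi$ has $24$ critical points, all non-degenerate.
\item For a uniaxial body, choose the body frame so that $k=(0,0,1)$ spans the simple eigenspace of $J$. The critical set consists of the six circles $\{Rk=\pm u_a\}$, $a=1,2,3$, and these are non-degenerate critical manifolds. We call the two circles with $a=1$ \defn{radial} and the other four \defn{transverse}. The map $R\mapsto\sigma R$ acts on each radial circle as a half-turn.
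\item For an isotropic body, $\phi$ is constant.
\end{enumerate}
By compactness, for small $\eps$ all critical points of $h_\eps$ lie in any given neighbourhood of the critical set of $h_0$.

We shall also use the multipole expansion, valid for large $|x|$,
\begin{equation}\label{eq:multipole}
\int\frac{\dd\nu_i(y)}{|x-y|}=\sum_{\ell\geq0}\frac{Y_{i,\ell}(x)}{|x|^{2\ell+1}} .
\end{equation}
The \defn{multipole} $Y_{i,\ell}$ is a homogeneous harmonic polynomial of degree $\ell$. One has $Y_{i,0}=1$ and $Y_{i,1}=0$, while $Y_{i,2}$ is a non-zero multiple of the quadratic form defined by the traceless part of $J_i$.

\section{Lower bounds for relative equilibria}\label{s:lower}

\subsection{Bodies with non-scalar inertia tensors}

\begin{theorem}\label{thm:lower}
For large $\lambda$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item If both bodies are triaxial, then $N(\lambda)=576$.
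\item If one body is triaxial and the other uniaxial, then $N(\lambda)\geq288$.
\item If both bodies are uniaxial, then $N(\lambda)\geq120$. If in addition the relative equilibria are non-degenerate, then $N(\lambda)\geq160$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the three cases the critical set of $h_0$ consists of $24^2$ points, of $24\cdot6$ circles and of $6^2$ two-dimensional tori respectively. All are non-degenerate, and we apply Proposition \ref{prop:reduction} to each of them, with disjoint neighbourhoods. This gives (i), which is the count in \cite{Moeckel}. It also gives (ii), because a function on a circle has at least two critical points.

In case (iii), Lemma \ref{lem:count} provides $3$ critical points on each torus, or $4$ if they are non-degenerate. Four of the tori are products of two radial circles. On these $\sigma$ acts as a translation of order two, and the reduced function is invariant by Proposition \ref{prop:reduction}(ii). The totals are $32\cdot3+4\cdot6=120$ and $32\cdot4+4\cdot8=160$.
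\end{proof}

\subsection{An isotropic body}
Suppose now that $\mathcal B_2$ is isotropic. In two cases $N(\lambda)$ is infinite for large $\lambda$. If $\mathcal B_1$ is isotropic as well, then $j$ is constant, and $h_\eps$ is invariant under the free action of the circle that rotates both bodies about $u_1$. If $Y_{2,\ell}=0$ for all $\ell\geq1$, then $h_\eps$ does not depend on $R_2$. The next theorem covers all the other cases.

\begin{theorem}\label{thm:isotropic}
Assume that $\mathcal B_2$ is isotropic and $\mathcal B_1$ is not. Let $Y=Y_{2,\ell}$ be the first non-zero multipole of $\mathcal B_2$ of positive degree, so that $\ell\geq3$. Let $n\geq1$ be the number of components of some non-empty regular level curve of $Y$ on the unit sphere. Then, for large $\lambda$,
$$N(\lambda)\geq24(n+1),$$
and $N(\lambda)\geq64n$ if the relative equilibria are non-degenerate.
\end{theorem}

\begin{proof}
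The function $j$ does not depend on $R_2$. Put $\psi(R_2)=-Y(-R_2^Tu_1)$. Inserting \eqref{eq:multipole} for $\mathcal B_2$ in \eqref{eq:w} gives $w_\eps=w_\eps^0+\eps^\ell p_\eps$, where $w^0_\eps$ is independent of $R_2$ and $p_0=\psi$ on $s=1$. By Proposition \ref{prop:reduction}(iii),
$$h_\eps=h^0_\eps(R_1)+\eps^{\ell-2}\left(\psi(R_2)+O(\eps)\right).$$
Let $C$ be a component of the critical set of $\phi_1$. Then $C\times SO(3)$ is a non-degenerate critical manifold of $h_0$. A second application of the proposition shows that the reduced function along it is
\begin{equation}\label{eq:giso}
g_\eps(c,R_2)=g^0_\eps(c)+\eps^{\ell-2}\left(\psi(R_2)+O(\eps)\right).
\end{equation}

The given level curve cuts the sphere into $n+1$ compact planar surfaces $\Sigma$. For each of them $b(\Sigma)$ is the number of its boundary circles, so these numbers add up to $2n$. The map $R_2\mapsto-R_2^Tu_1$ is a principal bundle over the sphere, whose group is the circle of rotations about $u_1$. This circle contains $\sigma$. The bundle is trivial over $\Sigma$, so the part of $C\times SO(3)$ lying over $\Sigma$ can be written
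$$\Sigma\times T,\qquad T=C\times S^1 .$$
When $C$ is a radial circle, $\sigma$ acts on this product by a translation of $T$ of order two.

The term $g^0_\eps$ in \eqref{eq:giso} does not depend on the point of $\Sigma$. Hence, for small $\eps>0$, the outward derivative of $g_\eps$ along $\partial\Sigma\times T$ has the same sign as that of $\psi$. This sign is constant, because $Y$ stays on one side of the chosen level throughout $\Sigma$. Lemma \ref{lem:count} therefore applies to $g_\eps$ or to $-g_\eps$. The critical points it provides are interior, so different surfaces $\Sigma$ give different points.

If $\mathcal B_1$ is uniaxial, summing over its four transverse and two radial circles gives $(4\cdot3+2\cdot6)(n+1)$ critical points, or $(4\cdot4+2\cdot8)\cdot2n$ in the non-degenerate case. If $\mathcal B_1$ is triaxial we obtain the larger numbers $48(n+1)$ and $96n$.
\end{proof}

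A non-zero spherical harmonic of positive degree is not constant, so it has a non-empty regular level curve. Together with Theorem \ref{thm:lower} and the two infinite cases, this gives:

\begin{cor}\label{cor:all}
Any two rigid bodies satisfy $N(\lambda)\geq48$ for large $\lambda$. If the relative equilibria are non-degenerate, then $N(\lambda)\geq64$.
\end{cor}

\begin{example}
Let $\mathcal B_2$ be a homogeneous regular tetrahedron, whose vertices are alternate vertices of the cube $[-1,1]^3$. It is isotropic, and $Y_{2,3}$ is a non-zero multiple of $x_1x_2x_3$. A level curve of this function at a small positive value has four components. So for any companion body $N(\lambda)\geq120$ for large $\lambda$, and $N(\lambda)\geq256$ in the non-degenerate case.
\end{example}

\section{Optimality of the bounds}\label{s:sharp}
We now construct pairs for which $N(\lambda)$ equals $288$ or $160$. A typical perturbation of a body of revolution splits a radial circle into four critical points. To get only two, we make the interaction with the shape of the other body dominate.

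\subsection{Breaking an axial symmetry}
Our bodies are balls centred at the origin, with density proportional to $1+\sum_{\ell\geq2}H_\ell$. Here the sum is finite, and the $H_\ell$ are homogeneous harmonic polynomials of degree $\ell$, small enough for the density to be positive. By the orthogonality of spherical harmonics, the barycentre is at the origin and the multipole of degree $\ell\geq2$ is a positive multiple of $H_\ell$. The terms with $\ell\geq3$ affect neither the mass nor the inertia tensor.

\begin{definition}
A unit vector is a \defn{central direction} of a body if it is a critical point of the restriction to the unit sphere of every multipole of that body.
\end{definition}

\begin{example}\label{ex:pear}
A \defn{pear} is a ball as above for which $H_2$ and $H_3$ are non-zero multiples of
$$2x_3^2-x_1^2-x_2^2\qquad\text{and}\qquad 2x_3^3-3x_3(x_1^2+x_2^2),$$
and all other $H_\ell$ vanish. It is uniaxial and invariant under rotations about $k$. The critical points of $H_2$ on the sphere are the poles and the equator, and $H_3$ has no critical point on the equator. So the only central directions are $\pm k$.
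\end{example}

Let $T_\ell$ be the solid harmonic of degree $\ell$ and order one, given in spherical coordinates by a multiple of $r^\ell P_\ell^1(\cos\theta)\cos\varphi$. We normalize it so that the coefficient of $x_1x_3^{\ell-1}$ is $1$. To \defn{mark a pear in degree $\ell\geq4$} is to add a small non-zero multiple of $T_\ell$ to its density. The tangential gradient of $T_\ell$ is non-zero at $\pm k$, so a marked pear has no central direction.

Suppose that $\mathcal B_i$ is a pear. By \eqref{eq:multipole}, marking it in degree $\ell$ replaces $w_\eps$ by
$$w_\eps+\eps^\ell p^\ell_\eps$$
for some family $p_\eps^\ell$. Let $Z_\varphi$ be the rotation through $\varphi$ about $k$. For a point $\mathbf x=(s,\delta,R_1,R_2)$, we write $\mathbf x\cdot\varphi$ for the point obtained on replacing $R_i$ by $R_iZ_\varphi$.

\begin{lemma}\label{lem:mark}
Let $\mathcal B_i$ be a pear and let $\mathcal B_{i'}$ be the other body. Let $\mathbf x(\eps)$ be an analytic curve with $\mathbf x(0)=(1,0,R_1,R_2)$. Assume that either
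\begin{enumerate}[label=(\alph*)]
\item $R_ik$ is orthogonal to $u_1$, or
\item $R_ik=\pm u_1$, and $R_{i'}^Tu_1$ is not a central direction of $\mathcal B_{i'}$.
\end{enumerate}
Then there is an integer $d\geq0$ such that, for all sufficiently large odd $\ell$,
$$p^\ell_\eps\left(\mathbf x(\eps)\cdot\varphi\right)=\eps^d\left(A_\ell\cos(\varphi-\alpha_\ell)+O(\eps)\right)$$
with constants $A_\ell\neq0$ and $\alpha_\ell$.
\end{lemma}

The proof is given in Section \ref{s:lemma}. What matters is that $d$ does not depend on $\ell$. For large $\ell$, the first-order effect of the marking therefore dominates its second-order effect.

\subsection{Pairs with the least number of relative equilibria}

\begin{theorem}\label{thm:sharp}
For any prescribed masses there exist
\begin{enumerate}[label=(\roman*)]
\item a triaxial and a uniaxial body with $N(\lambda)=288$ for large $\lambda$,
\item two uniaxial bodies with $N(\lambda)=160$ for large $\lambda$.
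\end{enumerate}
In both cases all these relative equilibria are non-degenerate, and the bodies are balls with positive polynomial densities.
\end{theorem}

\begin{proof}
We first record the effect of a marking on the reduced functions. Marking does not change $h_0$. Let $C$ be a critical manifold of $h_0$, and let $g_\eps$ be the reduced function of $h_\eps$ along $C$ before the marking. Let $\kappa_\eps$ be the corresponding embedding of $C$ in the space of points $(s,\delta,R_1,R_2)$, obtained by composing the embeddings of the two successive reductions.

We apply \eqref{eq:second order} first to $w_\eps$ with $k=\ell$, and then to $h_\eps$ with $k=\ell-2$. The quadratic term of the first application contributes only $O(\eps^{2\ell-2})$ to $h_\eps$. So after the marking the reduced function is
\begin{equation}\label{eq:marked}
g_\eps+\eps^{\ell-2}\,p^\ell_\eps\circ\kappa_\eps-\tfrac12\eps^{2\ell-4}\langle\partial p^\ell_0,H^{-1}\partial p^\ell_0\rangle+O(\eps^{2\ell-3}).
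\end{equation}
In the third term $p^\ell_0$ is restricted to $s=1$, $\delta=0$, and $H$ is the normal Hessian of $h_0$.

\medskip
\noindent(i) For $\mathcal B_1$, take $H_2$ and $H_3$ to be small non-zero multiples of
$$x_1^2-x_2^2\qquad\text{and}\qquad x_1(x_2^2-x_3^2)+x_2(x_3^2-x_1^2).$$
This body is triaxial. The critical directions of $H_2$ are the coordinate axes, and none of them is critical for $H_3$. Hence $\mathcal B_1$ has no central direction.

Let $\mathcal B_2$ be a pear. Each of the $144$ critical circles of $h_0$ is an orbit of the symmetry $R_2\mapsto R_2Z_\varphi$. On it $g_\eps$ is therefore constant, and $\kappa_\eps(\varphi)=\kappa_\eps(0)\cdot\varphi$. Lemma \ref{lem:mark} applies to each of the curves $\kappa_\eps(0)$. Mark $\mathcal B_2$ in an odd degree $\ell$ which is large enough for the lemma and exceeds $d+2$ for all these curves. Then \eqref{eq:marked} becomes
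\begin{equation}\label{eq:cos}
\const+\eps^{\ell-2+d}\left(A_\ell\cos(\varphi-\alpha_\ell)+O(\eps)\right).
\end{equation}
For small $\eps>0$ this has exactly two critical points, both non-degenerate. The total is $288$.

\medskip
\noindent(ii) Start with two pears. Each of the $36$ critical tori is an orbit of the symmetry $(R_1,R_2)\mapsto(R_1Z_{\varphi_1},R_2Z_{\varphi_2})$. We use $(\varphi_1,\varphi_2)$ as coordinates on it. Again $g_\eps$ is constant and $\kappa_\eps$ is equivariant.

\smallskip
\noindent\textit{Marking the first body.} Mark $\mathcal B_1$ in a large odd degree $\ell$. The second body remains axisymmetric, so the terms of \eqref{eq:marked} depend only on $\varphi_1$.

Consider one of the $32$ tori having a transverse factor. If the first factor is transverse, hypothesis (a) of Lemma \ref{lem:mark} holds. Otherwise the first factor is radial and the second is transverse. Then $R_2^Tu_1$ is orthogonal to $k$, and (b) holds by Example \ref{ex:pear}. As in (i), we can fix $\ell$ so that on all these tori the reduced function has the form \eqref{eq:cos} with $\varphi=\varphi_1$.

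Now consider one of the four tori with two radial factors. The function $p^\ell_\eps\circ\kappa_\eps$ depends linearly on the rotated harmonic $T_\ell\circ Z_{\varphi_1}^{-1}$, so it is a linear combination of $\cos\varphi_1$ and $\sin\varphi_1$. It is also invariant under $\sigma$, which adds $\pi$ to both angles. Hence it vanishes, and we must compute the third term of \eqref{eq:marked}.

By \eqref{eq:multipole}, on $s=1$ the function $p^\ell_0$ is a non-zero multiple of $T_\ell(R_1^Tu_1)$. Choose the origin and orientation of $\varphi_1$ so that $R_1$ maps $(1,0,0)$ to $\cos\varphi_1\,u_2+\sin\varphi_1\,u_3$. The normal coordinates for the first factor are $\xi_{12},\xi_{13}$ in $\exp(\xi)R_1$, with $\xi_{23}=0$. To first order
$$(\exp(\xi)R_1)^Tu_1=\pm k+R_1^T(\xi_{12}u_2+\xi_{13}u_3).$$
So $\partial p^\ell_0$ is a non-zero multiple of $\cos\varphi_1\,\dd\xi_{12}+\sin\varphi_1\,\dd\xi_{13}$. The Hessian $H$ is block diagonal with respect to the two bodies. Its first block is \eqref{eq:hessian}, in which $S_{11}-S_{22}=S_{11}-S_{33}\neq0$. Thus $\langle\partial p^\ell_0,H^{-1}\partial p^\ell_0\rangle$ is a non-zero multiple of
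$$\frac{\cos^2\varphi_1}{d_1-d_2}+\frac{\sin^2\varphi_1}{d_1-d_3}.$$
Since $d_2\neq d_3$, the reduced function is $\const+\eps^{2\ell-4}(B\cos2\varphi_1+O(\eps))$ with $B\neq0$.

On every torus, therefore, the reduced function after the first marking is
$$\const+\eps^a\gamma_\eps(\varphi_1),$$
where $a$ is an integer depending on the torus and $\gamma_0$ is a Morse function on the circle. As functions on the tori, the $\gamma_0$ have altogether $32\cdot2+4\cdot4=80$ critical circles. By the implicit function theorem, each continues to a critical circle $\{\varphi_1=\varphi_1(\eps)\}$ of $\gamma_\eps$, with $\varphi_1(\eps)$ analytic.

\smallskip
\noindent\textit{Marking the second body.} The marked body $\mathcal B_1$ is now fixed, and $\kappa_\eps$ denotes the embedding for the pair just obtained. Since $\mathcal B_1$ has no central direction, Lemma \ref{lem:mark} applies with $i=2$ to each of the $80$ curves $\mathbf x(\eps)=\kappa_\eps(\varphi_1(\eps),0)$, and gives an integer $d$ for each. Mark $\mathcal B_2$ in an odd degree $L$ which is large enough for the lemma and such that
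$$m:=L-2-a>d$$
for all $80$ curves. By \eqref{eq:marked}, after subtracting a constant and dividing by $\eps^a$, the new reduced function on a torus is
$$\gamma_\eps(\varphi_1)+\eps^m\,p^L_\eps\circ\kappa_\eps+O(\eps^{2m}).$$
For small $\eps$ its critical points lie near the critical circles of $\gamma_0$. Along each such circle we apply Proposition \ref{prop:reduction} once more, and obtain the function
\begin{align*}
&\const+\eps^m\,p^L_\eps\left(\mathbf x(\eps)\cdot\varphi_2\right)+O(\eps^{2m})\\
&\qquad=\const+\eps^{m+d}\left(A_L\cos(\varphi_2-\alpha_L)+O(\eps)\right).
\end{align*}
For small $\eps>0$ it has exactly two critical points, both non-degenerate. By Propositions \ref{prop:reduction}(i) and \ref{prop:h}, there are exactly $2\cdot80=160$ relative equilibria, and they are non-degenerate.
\end{proof}

\begin{cor}[Least number of relative equilibria]\label{cor:least}
If neither body is isotropic, $\lambda$ is large and the relative equilibria are non-degenerate, then $N(\lambda)\geq160$. For any prescribed masses, this bound is attained by a fixed pair of bodies for all large $\lambda$.
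\end{cor}

\begin{proof}
Combine Theorem \ref{thm:lower} with Theorem \ref{thm:sharp}(ii).
\end{proof}

\begin{remark}
By Theorem \ref{thm:isotropic}, the bound $160$ can fail for large $\lambda$ only if exactly one body is isotropic and every regular level curve of its first non-zero multipole of positive degree has at most two components. We do not know whether it does fail for some such pair.
\end{remark}

\section{Proof of Lemma \ref{lem:mark}}\label{s:lemma}
At a point $(s,\delta,R_1,R_2)$, the double integral in \eqref{eq:w} equals $\int\Psi(\eps x)\,\dd\nu_i(x)$, where $\Psi$ is the rescaled potential of $\mathcal B_{i'}$ seen in the frame of $\mathcal B_i$:
\begin{equation}\label{eq:Psi}
\Psi(x)=\int\frac{\dd\nu_{i'}(y)}{|Q(x-a)-\eps y|}=\sum_{n\geq0}\eps^n\,\frac{Y_{i',n}(Q(x-a))}{|x-a|^{2n+1}} .
\end{equation}
Here $Q=R_{i'}^TR_i$, and $a=sR_1^Tu_1$ if $i=1$, while $a=-sR_2^Tu_1$ if $i=2$. The function $\Psi$ is harmonic outside the ball of radius $|\eps|\rho$ about $a$.

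Expand $\Psi$ at the origin in the standard solid harmonics with axis $k$. In the integral of $\Psi(\eps x)T_\ell(x)$ over a ball, only the coefficient of $T_\ell$ contributes. Moreover $T_\ell$ is the only one of these harmonics that contains the monomial $x_1x_3^{\ell-1}$. Consequently
$$p^\ell_\eps=c_\ell\,\partial_1\partial_3^{\ell-1}\Psi(0)$$
for a constant $c_\ell\neq0$.

From now on let $\Psi$, $Q=Q(\eps)$ and $a=a(\eps)$ be those of the point $\mathbf x(\eps)$. The component of the field orthogonal to the axis of the pear, evaluated on that axis, is
$$E(t,\eps)=(\partial_1\Psi,\partial_2\Psi)(tk)\in\R^2 .$$
It is analytic near $(0,0)$. Replacing $R_i$ by $R_iZ_\varphi$ replaces $\Psi$ by $\Psi\circ Z_\varphi$, so
\begin{equation}\label{eq:pE}
p^\ell_\eps\left(\mathbf x(\eps)\cdot\varphi\right)=c_\ell\left\langle\partial_t^{\ell-1}E(0,\eps),(\cos\varphi,\sin\varphi)\right\rangle .
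\end{equation}
It therefore suffices to find $d$ such that
\begin{equation}\label{eq:goal}
E(t,\eps)=\eps^d\left(E_d(t)+O(\eps)\right),\qquad E_d^{(N)}(0)\neq0\quad\text{for all large even }N .
\end{equation}

\smallskip
\noindent\textit{Case (a).} Here $a(0)$ is a unit vector orthogonal to $k$. Regarding it as a vector of $\R^2$, we have $E(t,0)=(1+t^2)^{-3/2}a(0)$. All derivatives of even order of this function are non-zero at $t=0$, so \eqref{eq:goal} holds with $d=0$.

\smallskip
\noindent\textit{Case (b).} Here $a(0)=\eta k$ with $\eta=\pm1$. We first show that $E$ does not vanish identically. Suppose that it does, and fix a small $\eps>0$. The function $\Psi$ is analytic along the half-line $\{tk:\eta t\leq0\}$, so $E(t,\eps)=0$ on the whole of this half-line. As $|t|\to\infty$, the expansion \eqref{eq:Psi} and the equality $Y_{i',1}=0$ show that $|t|^3E(t,\eps)$ tends to the component of $a(\eps)$ orthogonal to $k$. Hence $a(\eps)$ lies on the axis.

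Along the half-line, $Q(\eps)(tk-a(\eps))$ then has the constant direction $v(\eps)=-\eta Q(\eps)k$. Denote its length by $r$, and let $\nabla^S$ be the gradient on the unit sphere. The vanishing of $E$ says that
$$\sum_{n\geq0}\eps^nr^{-n-2}\,\nabla^SY_{i',n}(v(\eps))=0\qquad\text{for all large }r .$$
Thus $\nabla^SY_{i',n}(v(\eps))=0$ for every $n$. Letting $\eps\to0$, we find that $v(0)=\pm R_{i'}^Tu_1$ is a central direction of $\mathcal B_{i'}$. Since each multipole is even or odd, so is $-v(0)$. This contradicts (b).

Let $d$ be the order of vanishing of $E$ in $\eps$, and let $E_d\not\equiv0$ be its leading coefficient. By the integral in \eqref{eq:Psi}, $\Psi$ is an average of functions $|x-a(\eps)-\eps Q(\eps)^Ty|^{-1}$. So each Taylor coefficient of $\Psi$ in $\eps$ is a finite linear combination of partial derivatives of $|x-\eta k|^{-1}$. These are homogeneous functions of $x-\eta k$, and therefore
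$$E_d(t)=\sum_{j=2}^{M}\frac{b_j}{(1-\eta t)^j}\qquad(|t|<1)$$
for some vectors $b_j\in\R^2$, not all zero. It follows that
$$E_d^{(N)}(0)=\eta^NN!\sum_{j=2}^{M}\binom{N+j-1}{j-1}b_j .$$
The binomial coefficients are polynomials in $N$ of distinct degrees. The sum is thus a non-zero polynomial in $N$, and it vanishes for only finitely many $N$. This establishes \eqref{eq:goal}, and the lemma follows from \eqref{eq:pE}. \qed

\end{document}
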